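\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the extraction theorem for the\\ Erd\H{o}s--Falconer distance problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q$ be an odd prime power. The extraction theorem of Pham, Shen, and Xue states that every subset $E$ of a nondegenerate quadratic space $\F_q^{2m}$ contains an isometric copy of a planar set of size $\gg\min\{|E|/q^{m-1},q^2\}$. We give a short, self-contained proof. The estimate for pairs at distance zero, which is the analytic input of the original argument, turns out to be unnecessary. It is enough to use Plancherel's identity and the fact that a circle has at most $2q$ points.
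\end{abstract}

\section{Introduction}

The Erd\H{o}s--Falconer distance problem asks how large a set $E\subset\F_q^d$ has to be before its distances fill a positive proportion of $\F_q$. Here and below, $q$ is an odd prime power. Iosevich and Rudnev \cite{IR} showed that $|E|\ge Cq^{(d+1)/2}$ is enough, and the conjectured exponent in even dimensions is $d/2$. Pham, Shen, and Xue \cite{PSX} reduced the problem in every even dimension to the plane by means of an extraction theorem. Their reduction has since been used by Pham, Shen, Tran, and Xue \cite{PSTX} in proving the conjecture over prime fields up to a logarithmic factor. The purpose of this paper is to simplify the proof of the extraction theorem.

Let $Q$ be a nondegenerate quadratic form on $V=\F_q^{2m}$, with polar form $B_Q(x,y)=\frac12\bigl(Q(x+y)-Q(x)-Q(y)\bigr)$. The distance set of $E\subset V$ and its pinned version at $x\in E$ are
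\[
 \Delta_Q(E)=\{Q(x-y):x,y\in E\},
 \qquad
 \Delta_{Q,x}(E)=\{Q(x-y):y\in E\}.
\]
Following \cite{PSX}, put $H(u,v)=uv$ and fix a binary form $P_Q$, necessarily nondegenerate, such that
\begin{equation}\label{eq:residual}
 Q\simeq H^{\perp(m-1)}\perp P_Q,
\end{equation}
where $H^{\perp(m-1)}$ is the orthogonal sum of $m-1$ copies of $H$.

We prove the following statement, which contains \cite[Theorem~1.1]{PSX} with the constant $C_0=2$.

\begin{theorem}\label{thm:main}
Let $m\ge1$, let $Q$ be a nondegenerate quadratic form on $\F_q^{2m}$, and let $P_Q$ satisfy \eqref{eq:residual}. For every $E\subset\F_q^{2m}$, there are a set $A\subset\F_q^2$ and an injection $\iota:A\to E$ such that
\begin{equation}\label{eq:size}
 |A|\ \ge\ \frac{|E|/q^{m-1}}{2+|E|/q^{m+1}}
 \ \ge\ \frac12\cdot\frac{|E|/q^{m-1}}{1+|E|/q^{m+1}}
\end{equation}
and
\begin{equation}\label{eq:isometry}
 P_Q(a-b)=Q\bigl(\iota(a)-\iota(b)\bigr)\qquad(a,b\in A).
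\end{equation}
In particular, $\Delta_{P_Q}(A)\subseteq\Delta_Q(E)$, and $\Delta_{P_Q,a}(A)\subseteq\Delta_{Q,\iota(a)}(E)$ for every $a\in A$.
\end{theorem}

In \cite{PSX}, this theorem is combined with planar estimates to obtain the exponent $\frac d2+\frac14$ for pinned distances over prime fields and the exponent $\frac d2+\frac35$ for triangles. Those planar estimates are independent of the extraction, and we do not revisit them.

\paragraph{Earlier proofs.}
The argument in \cite{PSX} chooses a random totally isotropic subspace of dimension $m-1$ and counts the pairs in $E$ whose difference lies in it. All such pairs are at distance zero, so the count rests on the estimate
\begin{equation}\label{eq:zero}
 |\{(x,y)\in E^2:Q(x-y)=0\}|\ll\frac{|E|^2}{q}+q^m|E|,
\end{equation}
which comes from evaluating the Fourier transform of the cone $\{Q=0\}$ with Gauss sums. The argument also uses the exact size of this cone in the split and nonsplit cases. It then selects a good slice by two applications of the Cauchy--Schwarz inequality, and identifies a quotient of the slice with $(\F_q^2,P_Q)$ by Witt cancellation.

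Two later variants follow the same route. In \cite[Section~4]{PSX2}, the dimension is lowered by two at a time. In \cite[Lemma~2.2]{PTX}, Pham, Tran, and Xue pass from odd dimensions to a line, with a bound of the same shape as \eqref{eq:size}, including the constant $2$. Both variants depend on an estimate of the form \eqref{eq:zero}.

The proof below neither uses nor reproves \eqref{eq:zero}. It involves no Gauss sums, no distinction between split and nonsplit forms, no selection of a slice, and no quotient space.

\paragraph{Outline of the main ideas.}
In suitable coordinates, $V$ visibly contains a copy of the plane in which each point is thickened to a coset of a totally isotropic subspace $R$ of dimension $m-1$. We move this thickened plane by a random rigid motion $x\mapsto t+\theta x$ and keep the planar points whose cosets meet $E$. It suffices to bound the variance of the number of points of $E$ in one moved coset.

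The saving comes from computing this variance with $\theta R^\perp$ in place of $\theta R$. The subspace $\theta R$ is confined to the cone $\{Q=0\}$, which makes up only about $1/q$ of the space, and this is why a direct count of pairs needs \eqref{eq:zero}. Its orthogonal complement is well spread: it contains any given nonzero vector with probability at most $2/|R|$, which is twice its density in $V$. Plancherel's identity then shows at once that the variance is at most twice the mean.

\begin{remark}
The isotropic cosets and the use of a second moment are taken from \cite{PSX}. Bounding such a moment through Plancherel's identity and the distribution of orthogonal complements is a known device in finite field projection theory; see Chen \cite[Section~2]{Chen}. Averaging Fourier coefficients over the orthogonal group goes back, in this subject, at least to \cite{BHIPR}. What is added here is the observation that totally isotropic subspaces meet the hypothesis of that device, by the elementary count in Lemma~\ref{lem:spread}, and that the extraction theorem follows directly.
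\end{remark}

Section~2 fixes coordinates and carries out this count. Section~3 contains the proof of Theorem~\ref{thm:main} and two remarks on what else the argument gives.

\section{Preliminaries}

By \eqref{eq:residual}, we may assume after a linear change of variables that
\[
 V=\F_q^{m-1}\times\F_q^{m-1}\times\F_q^2,
 \qquad
 Q(u,v,z)=u\cdot v+P_Q(z).
\]
For $a\in\F_q^2$, put
\[
 R_a=\{(0,v,a):v\in\F_q^{m-1}\}.
\]
These sets are pairwise disjoint cosets of the subspace $R=R_0$, and
\begin{equation}\label{eq:model}
 Q(x-y)=P_Q(a-b)\qquad(x\in R_a,\ y\in R_b).
\end{equation}
We have $|R|=q^{m-1}$, and the orthogonal complement of $R$ with respect to $B_Q$ is $R^\perp=\{(u,v,z):u=0\}$.

Fix a nontrivial additive character $\chi$ of $\F_q$. For $f:V\to\mathbb C$, write $\widehat f(\xi)=\sum_{x\in V}f(x)\chi(-B_Q(x,\xi))$. Since $B_Q$ is nondegenerate, Plancherel's identity takes the form
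\[
 \sum_{\xi\in V}|\widehat f(\xi)|^2=|V|\sum_{x\in V}|f(x)|^2.
\]

Let $O(Q)$ be the group of linear isometries of $(V,Q)$. The first lemma is the one-vector case of Witt's extension theorem, a theorem also used in \cite{PSX}. We recall the classical proof for completeness.

\begin{lemma}\label{lem:witt}
If $x,y\in V$ are nonzero and $Q(x)=Q(y)$, then $\theta x=y$ for some $\theta\in O(Q)$.
\end{lemma}

\begin{proof}
For $Q(h)\ne0$, let $\sigma_h(w)=w-2B_Q(w,h)h/Q(h)$ be the reflection along $h$. If $Q(x-y)\neq0$, take $\theta=\sigma_{x-y}$. If $Q(x+y)\ne0$, take $\theta=-\sigma_{x+y}$. Otherwise $Q(x)=Q(y)=B_Q(x,y)=0$. As $V$ is not a union of two hyperplanes, there is a vector $w$ with $B_Q(x,w)\ne0$ and $B_Q(y,w)\ne0$. Adding a multiple of $x$ to $w$ leaves both values unchanged and allows us to arrange $Q(w)=0$. The first case then takes $x$ to $w$ and $w$ to $y$.
\end{proof}

The next lemma takes the place of \eqref{eq:zero}.

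\begin{lemma}\label{lem:spread}
Let $\theta$ be uniformly distributed in $O(Q)$. For every nonzero $\xi\in V$,
\[
 \Pr(\xi\in\theta R^\perp)\le\frac{2}{|R|}.
\]
\end{lemma}

\begin{proof}
The bound is trivial for $m=1$, so let $m\ge2$. By Lemma~\ref{lem:witt}, the vector $\theta^{-1}\xi$ is uniformly distributed over the nonzero solutions $(u,v,z)$ of
\[
 u\cdot v+P_Q(z)=Q(\xi).
\]
We must bound the proportion of these solutions with $u=0$.

For fixed $u\ne0$ and fixed $z$, the equation is a nontrivial linear equation in $v$, with $q^{m-2}$ solutions. Thus each $u\ne0$ accounts for exactly $q^m$ solutions. For $u=0$, the vector $v$ is arbitrary and $z$ lies on the circle $P_Q(z)=Q(\xi)$. This circle has at most $2q$ points, since in coordinates that diagonalize $P_Q$ each value of $z_1$ allows at most two values of $z_2$. Thus $u=0$ accounts for at most $2q^m$ solutions, and their proportion is at most
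\[
 \frac{2q^m}{2q^m+(q^{m-1}-1)q^m}=\frac{2}{|R|+1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $E\ne\emptyset$. Choose $\theta\in O(Q)$ and $t\in V$ uniformly and independently, and let
\[
 A=\{a\in\F_q^2:\ E\cap(t+\theta R_a)\ne\emptyset\}.
\]
For $a\in A$, let $\iota(a)$ be any point of $E\cap(t+\theta R_a)$. The map $\iota$ is injective because the sets $R_a$ are disjoint, and it satisfies \eqref{eq:isometry} by \eqref{eq:model}. The two inclusions of distance sets follow from \eqref{eq:isometry}. It remains to show that $A$ is large for some choice of $\theta$ and $t$.

Fix $a\in\F_q^2$, and put
\[
 N=N_\theta(t)=\sum_{x\in\theta R_a}\one_E(t+x),
 \qquad
 \mu=\Ex N=\frac{|R||E|}{|V|}=\frac{|E|}{q^{m+1}}.
\]
Then $a\in A$ exactly when $N>0$. Taking the Fourier transform in $t$ gives
\[
 \widehat{N_\theta}(\xi)=\widehat{\one_E}(\xi)\sum_{x\in\theta R_a}\chi(B_Q(x,\xi)).
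\]
The last sum runs over a coset of $\theta R$, so it has modulus $|R|$ if $\xi\in(\theta R)^\perp=\theta R^\perp$, and it vanishes otherwise. By Plancherel's identity,
\[
 \Ex N^2=\frac{|R|^2}{|V|^2}\sum_{\xi\in V}|\widehat{\one_E}(\xi)|^2\,\Pr(\xi\in\theta R^\perp).
\]
The term $\xi=0$ contributes $\mu^2$. For the other terms, we use Lemma~\ref{lem:spread} and $\sum_\xi|\widehat{\one_E}(\xi)|^2=|V||E|$ to obtain
\[
 \Ex N^2\le\mu^2+\frac{|R|^2}{|V|^2}\cdot|V||E|\cdot\frac2{|R|}=\mu^2+2\mu.
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:hit}
 \Pr(a\in A)\ge\frac{(\Ex N)^2}{\Ex N^2}\ge\frac{\mu}{2+\mu}.
\end{equation}
Summing over $a$, we find $\Ex|A|\ge q^2\mu/(2+\mu)$. Hence \eqref{eq:size} holds for some $\theta$ and $t$.
\end{proof}

\begin{remark}
The set $A$ can be made to contain prescribed points. Let $T\subset\F_q^2$ be nonempty, and suppose that $|E|>2(|T|-1)q^{m+1}$. By \eqref{eq:hit} and the union bound,
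\[
 \Pr(T\not\subset A)\le\frac{2|T|}{2+\mu}<1.
\]
Hence there is an injection $\iota:T\to E$ with $P_Q(a-b)=Q(\iota(a)-\iota(b))$ for all $a,b\in T$.
\end{remark}

\begin{remark}
The proof does not depend on the residual form being binary. Suppose that $Q\simeq H^{\perp n}\perp P$, where $n\ge1$ and $P$ is nondegenerate in $k\ge1$ variables, so that $|R|=q^n$. In Lemma~\ref{lem:spread}, each $u\ne0$ now accounts for $q^{n+k-1}$ solutions, and $u=0$ for at most twice as many. The lemma is therefore unchanged, and \eqref{eq:hit} holds with $\mu=|E|/q^{n+k}$. Thus $E$ contains an isometric copy of a set $A\subset(\F_q^k,P)$ with
\[
 |A|\ge\frac{|E|/q^n}{2+|E|/q^{n+k}}.
\]
For $k=1$, this recovers \cite[Lemma~2.2]{PTX}, stated there for primes $p\ge7$, over every finite field of odd order. For $n=1$, it is a reduction step of the kind used in \cite[Section~4]{PSX2}.
\end{remark}

\begin{thebibliography}{9}

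\bibitem{BHIPR}
M. Bennett, D. Hart, A. Iosevich, J. Pakianathan, and M. Rudnev,
\emph{Group actions and geometric combinatorics in $\F_q^d$},
Forum Math. \textbf{29} (2017), 91--110.

\bibitem{Chen}
C. Chen,
\emph{Restricted families of projections in vector spaces over finite fields},
arXiv:1712.09335 (2017).

\bibitem{IR}
A. Iosevich and M. Rudnev,
\emph{Erd\H{o}s distance problem in vector spaces over finite fields},
Trans. Amer. Math. Soc. \textbf{359} (2007), 6127--6142.

\bibitem{PSTX}
T. Pham, C.-Y. Shen, D. T. Tran, and B. Xue,
\emph{Distance conjectures via incidence theorems} (also circulated as \emph{Quadratic distances in even dimensions over prime fields}),
arXiv:2610.01795 (2026).

\bibitem{PSX}
T. Pham, C.-Y. Shen, and B. Xue,
\emph{On Erd\H{o}s--Falconer distance problem in even dimensions},
arXiv:2607.17324 (2026).

\bibitem{PSX2}
T. Pham, C.-Y. Shen, and B. Xue,
\emph{Distribution of simplices in the discrete and continuous settings},
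arXiv:2608.01274 (2026).

\bibitem{PTX}
T. Pham, D. T. Tran, and B. Xue,
\emph{Geometric progressions in distance sets in odd dimensions over prime fields},
arXiv:2610.34758 (2026).

\end{thebibliography}

\end{document}
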